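# Queues as Memory in Heterogeneous Load Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many messages a dispatcher with limited memory must exchange to stabilize $n$ parallel servers of unknown speeds. Gamarnik, Tsitsiklis and Zubeldia showed that $\lceil\log_2 n\rceil$ bits suffice with a negligible message rate. They also showed that a *symmetric* policy with $o(\log n)$ bits needs on the order of $n$ messages per job. This left open the tradeoff for general policies, which we settle for every memory of at least one bit.

With any number of memory states from $2$ to $n-1$, the optimal cost is exactly one query and its reply per job. In particular, a dispatcher with a single bit can stabilize every stabilizable system with $2+\delta$ messages per job, for any $\delta>0$. Our policy is deterministic and uses only queue lengths. It writes the address of a good server into the length of one designated queue, and revises that address in episodes, following the Episodic Max-Weight principle of Xu and Zhong.

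*Keywords*: load balancing, stability, memory, communication, max-weight algorithm, queueing.

## 1 Introduction

A dispatcher in a large service system must assign each job on arrival, often to machines whose speeds are unknown and very unequal. It can learn about the machines through messages and retain what it learns in memory, but both resources are scarce. We ask how much of each is needed to keep the queues stable.

The setting, formalized in Section 2, follows Gamarnik, Tsitsiklis and Zubeldia [8] and has three elements.

**I. Servers.** There are $n$ servers, each with its own queue. Their rates are unknown and sum to $n$. Jobs arrive at rate $\lambda n$, where $\lambda<1$. A policy is *maximally stable* if it is stable for every such vector of rates.

**II. Messages.** When a job arrives, the dispatcher may query a set of servers, at a cost of two messages each. A server may also send a report when it completes a job.

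**III. Memory.** Between events, the dispatcher retains one of $m$ states.

Two maximally stable designs are known at opposite extremes. Join-the-Shortest-Queue has no memory and uses $2n$ messages per job. The policy of [8] stores one server's address, so that $m=n$, and needs almost no messages. The same paper shows that no weakly symmetric policy with $o(\log n)$ bits and $o(n)$ messages per job is maximally stable. That theorem says nothing about policies that treat servers differently, and these are our subject.

### 1.1 Performance Metric: Message Cost

The *message cost* $\kappa^*_m$ is the least number of messages per job, in the worst case over the rates, at which a policy with $m$ states can be maximally stable.

**Example 1 (Blocks).** Split the servers into $m$ blocks. Remember one block, and send each job to the shortest queue in it. Occasionally query everyone and switch to the block of the shortest queue. This costs about $2n/m$ messages per job.

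The example suggests that the product of $m$ and the message cost must be of order $n$. This is true if every job must go to a server that was just queried. It is false in general.

| Message cost | $2\le m\le n-1$ | $m\ge n$ |
|---|---|---|
| Symmetric policies | between $2(n-2)$ and $2n$ | $0$ |
| Policies that query the destination | $2\lceil n/m\rceil$ | $2$ |
| All policies | $\mathbf{2}$ | $0$ |

*Table 1: Summary of Theorem 1. The zero entries are due to [8].*

### 1.2 Preview of Main Results

Our main result is the bold entry of Table 1: $\kappa^*_m=2$ whenever $2\le m\le n-1$. It has three implications.

1. *Logarithmic memory is not needed.* One bit suffices with a total message rate of $(2+\delta)\lambda n$. Symmetry raises the cost by a factor of about $n$.
2. *The tradeoff is a step.* A dispatcher with $n-1$ states does no better than one with two. The $n$th state brings the cost to zero.
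3. *The queues can serve as memory.* A dispatcher that reads one queue length can read an address from it.

These are statements about stability only. Our policy can have very large delays.

### 1.3 Organization

Sections 2 and 3 give the model and the main theorem. Section 4 reviews related work, and Section 5 outlines the proofs. These occupy Sections 6 through 9, and Section 10 concludes.

### 1.4 Notation

Servers are labeled $0,\dots,n-1$. We write $\Lambda=\lambda n$ for the arrival rate and $\mathbf Q(t)=(Q_i(t))_i$ for the queue lengths, including jobs in service. For an event $A$, $\mathbb E[Y;A]$ denotes $\mathbb E[Y\mathbb I_A]$.

## 2 The Model

**Servers.** Jobs arrive as a Poisson process of rate $\Lambda$, with $\lambda\in(0,1)$. Service times at server $i$ are independent exponentials of rate $\mu_i$, where
$$\boldsymbol\mu\in\Sigma_n=\Big\{\boldsymbol\mu\in(0,\infty)^n:\ \sum_i\mu_i=n\Big\}.$$

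**Policies.** The dispatcher's memory $M(t)$ takes at most $m$ values. A policy may depend on $n$ and $\lambda$, but not on $\boldsymbol\mu$. It acts at two kinds of events, and may randomize at either.

- *Arrivals.* Based on $M$ alone, the dispatcher selects a set $S$ of servers, possibly empty, and learns $(Q_i)_{i\in S}$. This costs $2|S|$ messages. It then chooses a destination, which need not lie in $S$, and a new memory state.
- *Departures.* Based on its own label and queue length, a server that completes a job may report them. This costs one message, and the dispatcher may then update its memory.

The process $(\mathbf Q,M)$ is a Markov chain, which we restrict to the states reachable from the initial empty system. It is *stable* if some state is reached in finite expected time from every state. It then has a unique stationary distribution. A policy is *maximally stable* if the chain is stable for all $\boldsymbol\mu\in\Sigma_n$.

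**Two restricted classes.** Let $P_s(S,d\mid\mathbf x)$ be the probability that a job that finds memory state $s$ and queue lengths $\mathbf x$ queries $S$ and is sent to $d$. We call $P_s$ the *rule* of state $s$. Relabeling the servers maps a rule to a rule.

A policy is *symmetric* if its set of rules is closed under all relabelings. Like the weak symmetry of [8], this constrains only querying and routing. A policy *queries the destination* if $d\in S$ always.

### 2.1 Main Performance Metric: Message Cost

**Definition 1.** The *cost* of a maximally stable policy is the supremum, over $\boldsymbol\mu\in\Sigma_n$, of its stationary message rate divided by $\Lambda$. The *message cost* $\kappa^*_m$ is the infimum of the cost over maximally stable policies with at most $m$ states. We write $\kappa^{\rm sym}_m$ and $\kappa^{\rm dest}_m$ for the infima over the two restricted classes.

## 3 Main Results

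**Theorem 1 (Characterization of Message Cost).** *Fix $n\ge5$ and $\lambda\in(0,1)$.*

1. General policies: *$\kappa^*_m=2$ for $2\le m\le n-1$.*
2. Symmetric policies: *$2(n-2)\le\kappa^{\rm sym}_m\le2n$ for $1\le m\le n-1$.*
3. Policies that query the destination: *$\kappa^{\rm dest}_m=2\lceil n/m\rceil$ for all $m\ge1$.*
4. Full address: *$\kappa^*_m=\kappa^{\rm sym}_m=0$ for $m\ge n$.*

Item 1 is the main contribution. Its upper bound is approached by deterministic one-bit policies that do not use $\lambda$.

In the present model, Item 2 extends the impossibility theorem of [8] from $n^{o(1)}$ states to $n-1$ states and identifies the leading constant. Item 4 is due to [8], and we include a short proof for completeness.

**Remark (The Role of Unqueried Destinations).** By Item 3, a cheap policy with little memory must send jobs to servers it has not just examined. Since a server can be arbitrarily slow, such a policy cannot afford any fixed rate of mistakes. This is the main difficulty in Item 1.

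## 4 Related Literature

The closest work is [8], described above. Its impossibility theorem allows more general arrivals, job sizes and message contents than we do. Like ours, its stable policy is analyzed for Poisson arrivals and exponential sizes. Our lower bounds follow [8] in making most servers very slow. The companion papers [6, 7] study the resources needed for vanishing delay with identical servers, and the lower bound of [7] also assumes symmetry.

Shah and Prabhakar [12] showed that remembering one server can restore stability to randomized load balancing with unequal servers. Later designs for heterogeneous systems keep a list of idle servers [13] or local estimates of the queue lengths [14, 16]. Luo and Zubeldia [10] give a recent analysis of stability and heavy-traffic optimality in such systems. Storing even one address requires $n$ states. To our knowledge, no maximally stable policy with bounded memory and $o(n)$ messages per job was previously known.

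Our design comes from Xu and Zhong [15], who study scheduling over a noisy channel with a finite-memory receiver. They treat the party that sees the queues as the real decision maker, steering the receiver's memory. Their Episodic Max-Weight policy then chooses among Markov chains, one per episode, rather than among single actions. We use both ideas. What is new here is that the memory being steered is itself one of the queues to be stabilized.

Queue lengths have been used as counters in undecidability proofs [5], and the environment has been used as external memory in reinforcement learning [11]. Sublinear slack in Max-Weight decisions is a known device for systems with switching delays [2].

## 5 Overview of Proof Techniques

*Lower bounds (Section 7).* We let one server hold nearly all the capacity, so that nearly every job must reach it. With fewer than $n$ states, some server cannot be named by the memory alone.

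*The one-bit policy (Section 9).* Server $0$ acts as a *register*. Certain ranges of its length encode addresses. Within such a range, the dispatcher replaces the jobs that server $0$ completes and sends the surplus to the encoded address. This defines one Markov chain for each address.

When the register falls out of the range, the episode ends. A job that sees all the queues then decides whether to resume it or to move on. The single bit records whether the current range has been approved.

Together, the bit and the register form a walk on a tree. Flow balance on that tree shows that the fully informed jobs are rare, whatever the rates.

## 6 Preliminaries

### 6.1 A Generic Max-Weight Stability Criterion

We drive the system by independent Poisson clocks: one of rate $\Lambda$ for arrivals, and one of rate $\mu_i$ for each server. A tick of clock $i$ is a departure if queue $i$ is nonempty. Let $\nu_T$ be the total number of ticks in $[0,T]$, and set $\Delta_i=Q_i(T)-Q_i(0)$, so that $|\Delta_i|\le\nu_T$.

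For an initial state, let $X=\max_iQ_i(0)$. A sequence of initial states is *divergent* if $X\to\infty$ and $\mathbf Q(0)/X$ converges to some $\mathbf q$. Write $q_{\min}=\min_jq_j$, and call server $i$ *long* if $q_i>q_{\min}$.

**Proposition 1.** *Suppose that $\Lambda<\sum_i\mu_i$ and that some state is accessible from every state. Suppose there are constants $C,\gamma>0$ such that, for every $T>0$, every divergent sequence and every long server $i$,*
$$\limsup\ \mathbb E[\Delta_i]\le C-\gamma T.\tag{1}$$
*Then the chain is stable.*

The proof is a standard quadratic drift argument, given in Appendix A.

To verify (1), we work on the event $G=\{\nu_T\le X^{1/4}\}$. For fixed $T$, its probability tends to one. Suppose that $\Delta_i\le Y$ on $G$ for all large $X$, where $Y$ is an integrable function of the clocks and of the policy's coin flips that does not depend on the initial state. Dominated convergence then gives
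$$\limsup\ \mathbb E[\Delta_i]\le\mathbb E[Y].\tag{2}$$

### 6.2 Stationary Routing Rates

For $\theta\in(0,1)$, let $\boldsymbol\mu^{i,\theta}\in\Sigma_n$ give rate $\theta$ to every server except $i$. We call a job *misrouted* if it is not sent to $i$.

**Lemma 1.** *If a policy is stable under $\boldsymbol\mu^{i,\theta}$, the stationary probability that a job is misrouted is at most $(n-1)\theta/\Lambda$.*

*Proof.* In stationarity, jobs enter each server at the rate at which they leave it. For each server other than $i$, this rate is at most $\theta$. ∎

Throughout, we use the fact that Poisson arrivals see the stationary distribution.

## 7 Message Costs Are Non-Trivial for Small Memories

**Theorem 2.** *If $m\le n-1$, then $\kappa^*_m\ge2$ and $\kappa^{\rm sym}_m\ge2(n-2)$. For every $m$, $\kappa^{\rm dest}_m\ge2\lceil n/m\rceil$.*

*Proof.* Fix a maximally stable policy. In each case we choose a server $i$, take $\boldsymbol\mu=\boldsymbol\mu^{i,\theta}$, and let $\theta\to0$.

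*General policies.* Say that state $s$ *names* server $j$ if a job that makes no query in state $s$ goes to $j$ with conditional probability greater than $1/2$. A state that always makes a query names no server. Each state names at most one server, so some server $i$ is named by no state.

A job that makes no query is then misrouted with probability at least $1/2$. By Lemma 1, the fraction of such jobs tends to zero. The cost is therefore at least $2$.

*Symmetric policies.* The symmetric group acts on the policy's rules, of which there are at most $n-1$. Since $n!/2>(n-1)!$, the alternating group $A_n$ does not act faithfully. It is simple for $n\ge5$, so it fixes every rule. Two facts follow in every memory state.

- Given $|S|=k$, the set $S$ is uniformly distributed, because $A_n$ is transitive on sets of size $k$.
- If $k\le n-3$, all unqueried servers are equally likely destinations, because the even permutations that fix $S$ pointwise are transitive on them.

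Take any $i$. Given $|S|=k\le n-3$, server $i$ is unqueried with probability $(n-k)/n$. It then receives the job with probability at most $1/(n-k)$. So the job is misrouted with probability at least $(n-k-1)/n\ge2/n$. By Lemma 1, the fraction of jobs with $|S|\le n-3$ tends to zero.

*Policies that query the destination.* Let $K_s$ be the set of servers that state $s$ queries with probability one, and put $k=\lceil n/m\rceil$. The sets with $|K_s|<k$ cover at most $m(k-1)<n$ servers. Choose $i$ outside all of them.

A state with $i\notin K_s$ misroutes with a positive probability that is bounded below independently of $\theta$. By Lemma 1, the stationary probability of these states tends to zero. Every other state queries at least $k$ servers. ∎

## 8 Block Policies

We now prove the upper bounds in Items 2 through 4. Partition the servers into at most $m$ blocks, each of size at most $\lceil n/m\rceil$, and let the memory hold one block. Fix $\varepsilon\in(0,1)$.

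With probability $\varepsilon$, a job is a *check*. It queries all servers, joins a shortest queue, and stores that queue's block. Otherwise it queries the stored block and joins a shortest queue there. Ties are broken uniformly at random.

**Lemma 2.** *The block policy is maximally stable.*

*Proof.* The empty system with any given block stored is accessible from every state. Let $i$ be long, and work on $G$ with $X$ large.

After the first check, the stored block always contains a server $j$ with $q_j=q_{\min}$, and $Q_j<Q_i$ throughout $[0,T]$. Hence server $i$ receives jobs only before the first check. It is also never empty. By (2), $\limsup\mathbb E[\Delta_i]\le1/\varepsilon-\mu_iT$, and Proposition 1 applies. ∎

The cost is at most $2\lceil n/m\rceil+2n\varepsilon$. Letting $\varepsilon\to0$ completes Item 3. For $m=1$ the policy is symmetric and costs $2n$, which completes Item 2. For $m=n$ the blocks are singletons, so only checks need to query. The resulting symmetric policy costs $2n\varepsilon$, which gives Item 4.

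## 9 One-Bit Dispatcher

This section proves the following result. Together with Theorem 2, it gives Item 1 upon letting $w\to\infty$.

**Theorem 3.** *For each integer $w\ge2$, there is a deterministic one-bit policy, depending only on $n$ and $w$, that is stable whenever all $\mu_i>0$ and $\Lambda<\sum_i\mu_i$. Its stationary number of messages per job is at most $2+6n/w$.*

### 9.1 The Episodic Register Policy

Put $L=w^2+w$ and $R=(n-1)L$. The positive multiples of $L$ are called *gates*. The gate $g=cL$ has *address* $a(g)\in\{1,\dots,n-1\}$, where $a(g)\equiv c\pmod{n-1}$. Gates with the same address thus recur with period $R$. The *window* of $g$ is $\{g,\dots,g+w\}$.

A server $p\ne0$ is *eligible* if
$$Q_p\le\min_{0\le j<n}Q_j+\sqrt{Q_0}.\tag{3}$$

**Definition 2 ($w$-Episodic Register Policy).** The memory is READ or POLL, and is initially READ. At an arrival, $Q_0$ denotes the length found by the job.

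1. *Arrival in state READ.* Query server $0$.
   - If $Q_0=g+w$ for a gate $g$, send the job to $a(g)$.
   - Otherwise send it to server $0$, and switch to POLL if $Q_0+1$ is a gate.
2. *Arrival in state POLL.* Query all servers, and send the job to server $0$. Switch to READ in either of two cases:
   - $Q_0$ is a gate whose address is eligible;
   - $Q_0=g+w$ for a gate $g$.
3. *Departure from server $0$.* The server reports if it is left with $g-1$, $g$ or $g+w$ jobs, for a gate $g$. The memory becomes READ in the first case and POLL in the other two.

No other server sends reports.

### 9.2 Projection to a Tree

Consider a tree with a *spine* $0,1,2,\dots$, and with a path $(g,1),\dots,(g,w)$, called a *tooth*, attached at each gate $g$.

```
              (g,1) - (g,2) - ... - (g,w)  --> surplus goes to a(g)
             /
... - g-1 - g - g+1 - g+2 - ... - g+w - g+w+1 - ...
            |______ memory = POLL ______|
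```

*Figure 1: The tree near a gate. The memory is READ at every unmarked vertex.*

We identify each vertex with a value of $(Q_0,M)$:

- The spine vertex $x$ is $(x,\text{POLL})$ if $x$ lies in a window, and $(x,\text{READ})$ otherwise.
- The tooth vertex $(g,k)$ is $(g+k,\text{READ})$.

**Lemma 3.** *The pair $(Q_0,M)$ is always a vertex of the tree, and it moves as follows.*

*(a) A departure from server $0$ moves it one step toward the root $0$.*

*(b) An arrival at a gate $g$ moves it to $(g,1)$ if $a(g)$ is eligible, and to the spine vertex $g+1$ otherwise.*

*(c) An arrival at a tip $(g,w)$ leaves it in place, and the job goes to $a(g)$.*

*(d) An arrival at any other vertex moves it to the unique neighbor farther from the root.*

*In cases (b) and (d), the job goes to server $0$.*

*Proof.* Since $L>w+1$, the heights $g-1$ and $g+w+1$ lie in no window. The memory must therefore change exactly on three edges near each gate: $\{g-1,g\}$, $\{g,(g,1)\}$ and the spine edge $\{g+w,g+w+1\}$. Rules 1 and 2 make the required change when such an edge is crossed away from the root. Rule 3 makes it when the edge is crossed toward the root.

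The only other report is at the spine step from $g+1$ to $g$, and it leaves the memory at POLL. The destinations are read off from rules 1 and 2. ∎

We call a stay in a tooth an *episode*. By Lemma 3, a server $p\ne0$ receives jobs only during episodes with address $p$. Such an episode can begin only while $p$ is eligible.

### 9.3 Stability

**Proposition 2.** *The policy is stable whenever $\Lambda<\sum_i\mu_i$.*

*Proof.* Departures alone lead from any state to the empty system, so it suffices to verify (1).

Call an interval $(k-1,k]$, $k\in\mathbb N$, *quiet* if it contains no arrival and at least $2R$ ticks of server $0$'s clock. Intervals are quiet independently, with some probability $\beta>0$. Fix $T$ and a divergent sequence, and work on $G$ with $X$ large.

*Case 1: a long server $i\ne0$.* Throughout $[0,T]$, the difference $Q_i-\min_jQ_j$ is at least $(q_i-q_{\min})X/2$, whereas $\sqrt{Q_0}\le\sqrt{2X}$. So $i$ is never eligible, and it receives jobs only during an episode already under way at time $0$.

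That episode is over by the end of the first quiet interval. The expected number of arrivals up to then is $\Lambda/\beta$. Since queue $i$ never empties, (2) gives
$$\limsup\ \mathbb E[\Delta_i]\le\Lambda/\beta-\mu_iT.$$

*Case 2: server $0$ is long.* Let $p$ be a shortest queue at time $0$, so that $p\neq0$. For all $j$ and $t\le T$,
$$Q_p(t)-Q_j(t)\le\nu_T\le X^{1/4}\le\sqrt{Q_0(t)},$$
where the last step uses $Q_0(t)\ge q_0X/2$. Hence $p$ is eligible throughout $[0,T]$.

Let $F(t)$ be the spine vertex nearest to the current vertex, so that $Q_0-w\le F\le Q_0$. Let $\Gamma(t)$ be the lowest gate with address $p$ that is at least $F(t)$. Then $F\le\Gamma<F+R$.

By Lemma 3(b), $F$ cannot move upward past a gate with address $p$. Therefore $\Gamma$ is nonincreasing on $[0,T]$.

A quiet interval lowers $Q_0$ by at least $2R$, and hence lowers $F$ by at least $2R-w\ge R$. By periodicity, it lowers $\Gamma$ by at least $R$. If $K$ is the number of quiet intervals contained in $[0,T]$, then
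$$\Delta_0\le\big(\Gamma(T)+w\big)-\big(\Gamma(0)-R\big)\le2R-RK.$$
Since $\mathbb E[K]=\beta\lfloor T\rfloor$, (2) gives $\limsup\mathbb E[\Delta_0]\le3R-R\beta T$.

Both cases establish (1), with constants that do not depend on $T$ or on the sequence. ∎

The constant $\beta$ may be tiny, but this does no harm. The slack in (3) grows with the register, so a long register keeps some address eligible for as long as the argument requires.

### 9.4 Message Rate

**Proposition 3.** *Whenever the policy is stable, it uses at most $2+6n/w$ messages per job.*

*Proof.* Let $\rho=\Lambda/\mu_0$. Write $b(x)$ and $u(g,k)$ for the stationary probabilities of the spine and tooth vertices. On a tree, each edge is crossed at equal rates in the two directions. Lemma 3 therefore gives
$$
\begin{aligned}
b(x+1)&=\rho\,b(x)&&\text{if $x$ is not a gate},\\
b(g+1)+u(g,1)&=\rho\,b(g)&&\text{if $g$ is a gate},\\
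u(g,k+1)&=\rho\,u(g,k)&&\text{if $1\le k<w$}.
\end{aligned}\tag{4}
$$
These identities hold however eligibility varies over time. Set $B_j=\sum_gb(g+j)$, where the sum is over all gates. We claim that
$$B_j\le1/w^2\quad(1\le j\le w),\qquad B_{-1},\,B_0\le2/w.\tag{5}$$

*Case $\rho\le1$.* By (4), $b$ is nonincreasing. For $-1\le j\le w$, the value $b(g+j)$ is then at most the average of $b$ over $\{g-L,\dots,g-1\}$. These ranges are disjoint for distinct gates, so $B_j\le1/L$.

*Case $\rho>1$.* Now $b$ is nondecreasing on $\{g+1,\dots,g+L\}$. For $1\le j\le w$, the value $b(g+j)$ is at most the average of $b$ over the $w^2$ heights $\{g+w+1,\dots,g+L\}$. Hence $B_j\le1/w^2$.

Likewise, $u(g,\cdot)$ is nondecreasing, so $\sum_gu(g,1)\le1/w$. Finally, (4) gives
$$b(g-1)\le b(g)\le b(g+1)+u(g,1).$$
Summing over gates yields $B_{-1}\le B_0\le1/w^2+1/w\le2/w$. This proves (5).

The fraction of jobs that find the memory in POLL is $\sum_{j=0}^wB_j\le3/w$. Each of these makes $n$ queries, and every other job makes one.

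A report is sent exactly when the walk steps toward the root and lands on a spine vertex $g-1$, $g$ or $g+w$. By edge balance, this happens at the same rate as arrivals occur at those vertices. That rate is $\Lambda(B_{-1}+B_0+B_w)\le5\Lambda/w$.

The number of messages per job is therefore at most
$$2+2(n-1)\frac3w+\frac5w\le2+\frac{6n}w.\qquad∎$$

Propositions 2 and 3 prove Theorem 3, and with it Theorem 1.

## 10 Conclusion and Future Work

We have determined the message cost of maximal stability for every dispatcher with at least one bit of memory. It is one query per job below $n$ states, and zero from $n$ states on. The large cost found in [8] is a consequence of symmetry.

Several questions remain. First, for a dispatcher with no memory at all, we have shown only that $2\le\kappa^*_1\le2n$. Second, our policy uses occasional reports from one server, and we do not know whether these can be dropped. Third, Proposition 3 relies on exponential distributions. Finally, it would be useful to know how the tradeoff changes when delay must also be kept small, since that requirement limits how much a queue can store.

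## Appendix A: Proof of Proposition 1

The argument is of a type that is standard for Max-Weight and shortest-queue routing [4, 9]. Choose $T$ so that
$$C-\gamma T\le-1\qquad\text{and}\qquad\Big(\sum_i\mu_i-\Lambda\Big)T\ge1.$$
Let $V(\mathbf x)=\sum_ix_i^2$. We claim that, for all but finitely many initial states,
$$\mathbb E\big[V(\mathbf Q(T))-V(\mathbf Q(0))\big]\le-X.\tag{6}$$

Suppose not. Since the memory is finite, there is a sequence of violating states with $X\to\infty$. Pass to a divergent subsequence along which each $\mathbb E[\Delta_i]$ converges to a limit $\delta_i$. This is possible because $|\Delta_i|\le\nu_T$.

The second moments of the $\Delta_i$ are bounded. So the left side of (6), divided by $X$, converges to
$$2\sum_iq_i\delta_i=2q_{\min}\sum_i\delta_i+2\sum_i(q_i-q_{\min})\delta_i.$$

If $q_{\min}>0$, then no queue empties on $G$ for large $X$, and $\sum_i\delta_i=(\Lambda-\sum_i\mu_i)T\le-1$. Whether or not $q_{\min}>0$, the first term is thus at most $-2q_{\min}$.

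By (1), every long server has $\delta_i\le-1$. Since $\max_iq_i=1$, the second term is at most $-2(1-q_{\min})$. The limit is therefore at most $-2$, which contradicts the failure of (6).

Now sample the chain at multiples of $T$. By (6), $V$ has drift at most $-1$ outside a finite set, and its drift is finite inside that set. Foster's criterion [1, 3] implies that the set is reached, and returned to, in finite expected time from every state.

From each state of this finite set, the chain visits the accessible state within time $T$ with probability bounded away from zero. That state is therefore reached in finite expected time from every state. ∎
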